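# Triply heavy spin-1/2 baryons in QCD sum rules at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete $O(\alpha_s)$ correction to the perturbative part of the QCD sum rules for the spin-1/2 baryons $ccb$ and $bbc$. The result covers the general interpolating current and both parities, is exact in the quark masses, and takes the form of one-dimensional integrals over logarithms and dilogarithms. We apply it to the ground (1S), orbitally excited (1P) and radially excited (2S) states. At the points examined, it reduces the difference between the 1S and 1P masses obtained in the pole and $\overline{\rm MS}$ schemes by a factor of two or more.

## I. INTRODUCTION

The quark model predicts baryons with one, two or three heavy quarks. The first two groups have observed members, while the third is still sought. Its spectrum has been calculated in quark models [1], potential NRQCD [2], lattice QCD [3] and QCD sum rules [4–7]. Sum rules also give the residues, which enter calculations of decays. For the spin-1/2 states $\Omega_{ccb}$ and $\Omega_{bbc}$, Rajabi Najjar, Azizi and Moshfegh [7] included condensates up to dimension eight and treated the 1S, 1P and 2S levels. They found that dimensions six and eight contribute at most 5% and 1%. Yet their ground-state masses move by 0.48 and 0.61 GeV between $\overline{\rm MS}$ and pole quark masses. This ambiguity is of order $\alpha_s$ and cannot be removed by adding condensates.

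The next-to-leading order (NLO) term is known for massless baryons [8], for one massive quark [9], for $\Xi_{cc}$ [10], and numerically for the equal-mass spin-3/2 states $\Omega_{ccc}$ and $\Omega_{bbb}$ [11]. To our knowledge, all existing sum rules for $ccb$ and $bbc$ are at leading order (LO). Here we supply the missing term. We take from Groote, Körner and Pivovarov [9] the idea of convolving a corrected quark pair with a free third quark. Two-mass pair correlators are known for scalar and vector currents [12,13], tensor currents [14] and $bc$ diquarks [15]. The baryon also needs the mixed vector–tensor correlator, so we derive all the pair functions together, taking one function from Ref. [13] as input.

Section II derives the sum rules, Sec. III contains the numerical analyses, and Sec. IV concludes. The loop calculation is in the Appendix.

## II. SPECTROSCOPIC PARAMETERS OF THE TRIPLY HEAVY SPIN-1/2 BARYONS AT ORDER $\alpha_s$

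We use the correlation function and the general current of Ref. [7],

$$\Pi(q)=i\int d^4x\,e^{iqx}\langle0|T\{\eta(x)\bar\eta(0)\}|0\rangle,\tag{1}$$

$$\eta=2\varepsilon^{abc}\left[(Q^{aT}CQ'^b)\gamma_5Q^c+\beta\,(Q^{aT}C\gamma_5Q'^b)Q^c\right].\tag{2}$$

Here $(Q,Q')=(c,b)$ or $(b,c)$, and $\beta$ is real. We write $\hat q=\gamma\cdot q$, $s=q^2$ and $\pi^{-1}{\rm Im}\,\Pi=\hat q\rho_1+\rho_2$.

On the hadronic side, a state of mass $m$, residue $\lambda$ and parity $\pm$ contributes $\lambda^2(\hat q\pm m)\delta(s-m^2)$. The two parities are therefore separated [16] by

$$\rho_\pm=\frac12\left(\rho_1\pm\frac{\rho_2}{\sqrt s}\right)=\frac1{8\pi s}{\rm tr}\left[(\hat q+W)\,{\rm Im}\,\Pi\right],\qquad W=\pm\sqrt s.\tag{3}$$

The 1S and 2S states appear only in $\rho_+$, and the 1P state only in $\rho_-$.

On the QCD side, the Wick contractions give $\Pi$ as one half of the correlator of a current $\eta_s$. This current is obtained by treating the two $Q$ fields as distinct flavors and adding to $\eta$ the term with the two exchanged. On $\varepsilon^{abc}$ the color generators satisfy $T_i\cdot T_j=-2/3$ for $i\ne j$, and $T_i^2=4/3$. Each quark belongs to two pairs, so its self-energy can be divided equally between them.

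The first-order diagrams then fall into three gauge-invariant sets. In each set one pair has the full correction of a meson correlator, with $C_F$ replaced by $2/3$, and the third quark is free. The expansion parameter is

$$a_s=\frac{2\alpha_s(\mu)}{3\pi}.\tag{4}$$

We use pole masses for now. The current is renormalized in the $\overline{\rm MS}$ scheme of Kränkl and Manashov [17], which subtracts poles with open spinor indices and so preserves the four-dimensional Fierz identities.

For each choice of pair $(q_1q_2)$ and spectator $q_3$, write $\eta_s=2\sum_nc_nO_n$ with

$$O_n=\varepsilon^{abc}(q_2^{aT}C\Gamma_nq_1^b)\,\Gamma^n\gamma_5q_3^c.\tag{5}$$

For $n=S,P,V,A,T$, the product $\Gamma_n\otimes\Gamma^n$ is $1\otimes1$, $\gamma_5\otimes\gamma_5$, $\gamma_\mu\otimes\gamma^\mu$, $\gamma_\mu\gamma_5\otimes\gamma^\mu\gamma_5$ and $\frac12\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}$.

By parity, the $c_n$ can be found from the right-handed components alone. Let $q=L+R$ and $[\xi\zeta]=\xi^TC\zeta$. With the color tensor removed, the spinors commute, and

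$$\begin{aligned}
\eta/2&\to(1-\beta)[LL']R+(1+\beta)[RR']R,\\
O_{S,P}&\to([R_2R_1]\pm[L_2L_1])R_3,\\
O_{V,A}&\to\mp2[L_2L_3]R_1-2[L_1L_3]R_2,\\
O_T&\to2[R_2R_3]R_1+2[R_1R_3]R_2.
\end{aligned}\tag{6}$$

The identity $[R_1R_2]R_3+\text{cyclic}=0$ then gives Table I.

**TABLE I.** Coefficients of $\eta_s$. The $QQ'$ pairing occurs twice.

| Pair | $m_1,m_2,m_3$ | $c_S$ | $c_P$ | $c_V$ | $c_A$ | $c_T$ |
|---|---|---|---|---|---|---|
| $QQ$ | $m_Q,m_Q,m_{Q'}$ | 0 | 0 | $-\frac{1-\beta}2$ | 0 | $\frac{1+\beta}2$ |
| $QQ'$ | $m_{Q'},m_Q,m_Q$ | $\frac{5+\beta}4$ | $\frac{1+5\beta}4$ | $\frac{1-\beta}4$ | $\frac{1-\beta}4$ | $-\frac{1+\beta}4$ |

Let $P$ be the momentum of the pair, including any emitted gluon, and let $t=P^2$. Define

$$\begin{gathered}
\Sigma=m_1+m_2,\quad\delta=m_1-m_2,\quad X=W-m_3,\quad Y=W+m_3,\\
\Lambda=\sqrt{(t-\Sigma^2)(t-\delta^2)},\qquad\kappa=\sqrt{(X^2-t)(Y^2-t)}.
\end{gathered}\tag{7}$$

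With three spacelike unit vectors $e$ orthogonal to $P$,

$$\begin{aligned}
\gamma_\mu\otimes\gamma^\mu&=\hat P\otimes\hat P/t-\sum_e\hat e\otimes\hat e,\\
\tfrac12\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}&=\frac1t\sum_e\left(\hat P\hat e\otimes\hat P\hat e+\hat P\hat e\gamma_5\otimes\hat P\hat e\gamma_5\right).
\end{aligned}\tag{8}$$

Pair states of different spin or parity do not interfere. Consider first the vertices $\gamma_5$, $\hat P\gamma_5$, $V=\hat e$ and $T=\hat P\hat e$. Let $R_P,R_{VV},R_{VT},R_{TT}$ be the products of the corresponding pair amplitudes, summed over spins and $e$, integrated over phase space and divided by $\Lambda/(8\pi t)$. The Appendix shows that the $\hat P\gamma_5$ amplitude is a constant $\Sigma'$ times the $\gamma_5$ amplitude.

The spectator is contracted with a spinor $u_q$ obeying $\hat qu_q=Wu_q$. For a spin-zero pair we need $\bar u_3\hat Pu_q=X\bar u_3u_q$ and $\sum|\bar u_3u_q|^2=2(Y^2-t)$. For a spin-one pair the spectator factors are $\bar u_3\gamma_5\hat eu_q$ and $\bar u_3\gamma_5\hat P\hat eu_q$. Their summed products are $2(Y^2-t)$ times $2+X^2/t$, $-3X$ and $t+2X^2$. These channels thus contribute $2g$, where

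$$\begin{aligned}
g=(Y^2-t)\Bigg\{&\left(c_P-c_A\frac{\Sigma'X}t\right)^2R_P+\frac{c_V^2}3\left(2+\frac{X^2}t\right)R_{VV}\\
&+2c_Vc_T\frac XtR_{VT}+\frac{c_T^2}3\,\frac{t+2X^2}{t^2}R_{TT}\Bigg\}.
\end{aligned}\tag{9}$$

The remaining vertices differ from these by $\gamma_5\otimes\gamma_5$. They contribute $2\tilde g$, where $\tilde g$ is $g$ with $c_P\to c_S$, $c_V\leftrightarrow c_A$, $m_2\to-m_2$ and $W\to-W$. Logarithms and rapidities always contain $|m_2|$.

The three-body phase space is $(dt/2\pi)\,\kappa/(8\pi s)$ times that of the pair. Color, the normalization of $\eta$ and the symmetry factor give $6\times4\times\frac12$. Hence

$$F_{\rm pair}(a_s)=\frac3{256\pi^4s^2}\int_{\Sigma^2}^{(\sqrt s-m_3)^2}dt\,\frac{\kappa\Lambda}t\,(g+\tilde g),\tag{10}$$

$$\boxed{\rho_\pm=F_{QQ}(0)+a_s\left[\frac{\partial F_{QQ}}{\partial a_s}+2\frac{\partial F_{QQ'}}{\partial a_s}\right]_{a_s=0}\equiv\rho_\pm^{(0)}(1+a_sK_\pm).}\tag{11}$$

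The pair functions are $R_n=B_n+a_sR_n^{(1)}$, with

$$\begin{aligned}
B_P&=2(t-\delta^2),&B_{VV}&=(2+\Sigma^2/t)B_P,\\
B_{VT}&=3\Sigma B_P,&B_{TT}&=(t+2\Sigma^2)B_P,
\end{aligned}\tag{12}$$

$$\begin{aligned}
R_P^{(1)}&=(U+\Sigma u+1-2\ell)B_P+H_P,\\
R_{VV}^{(1)}&=(U-\tfrac12\ell)B_{VV}+\tfrac12u(B_{VT}+\Sigma B_{VV})+H_{VV},\\
R_{VT}^{(1)}&=(U-\tfrac14\ell)B_{VT}+\tfrac14u(B_{TT}+\Sigma B_{VT}+2tB_{VV})+H_{VT},\\
R_{TT}^{(1)}&=UB_{TT}+tuB_{VT}+H_{TT},\\
\Sigma'&=\Sigma+\tfrac34a_s\sum_{i=1,2}m_i\left[\ln(m_i^2/\mu^2)-2\right].
\end{aligned}\tag{13}$$

The functions $u$, $\ell$, $H_n$ and $U$ are given in Eqs. (A4), (A9) and (A14). Equations (9)–(13) are our main result.

The result can be tested in the massless limit. With $L_t=\ln(t/\mu^2)$, the ratios $R_n^{(1)}/B_n$ for $P$, $VV$ and $TT$ become $6-\frac32L_t$, $\frac32$ and $\frac13+\frac12L_t$. Converted to the usual meson normalization (see the Appendix), they give the known coefficients of $\alpha_s/\pi$, namely $\frac{17}3-2L_t$, $1$ and $\frac79+\frac23L_t$.

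The structure $[LL]R$ contains one scalar pair and two vector pairs. In $[RR]R$ the scalar and tensor pairs each count $3/2$. With $x=t/s$, the scalar and tensor weights in Eq. (10) are $x(1-x)^2$ and $(1-x)^2(2+x)$. For these weights $\ln x$ averages to $-13/12$ and $-7/4$. Both structures give the same correction,

$$\rho_1=\frac{(5+2\beta+5\beta^2)s^2}{512\pi^4}\left[1+\frac{\alpha_s}\pi\left(\frac{85}{12}-\ln\frac s{\mu^2}\right)\right].\tag{14}$$

The logarithm matches the known anomalous dimension. Reference [9] treats the current $(u^TCd)\Psi$ in a scheme that differs from ours only in the scalar pair, by $\frac74a_s=\frac76\alpha_s/\pi$. The constant in Eq. (14) then becomes $71/12$, in agreement with Refs. [8,9].

The term linear in $m_\Psi$ for that current tests $R_{VT}$. The two pairs containing $\Psi$ have $c_n=(1,1,1,1,-1)/4$. At $\mu^2=s$ each contributes $4+\frac34\ln(m_\Psi^2/s)$ to the coefficient of $a_s$, and the light pair contributes $29/4$. After the same conversion, the coefficient of $\alpha_s/\pi$ is $9+\ln(m_\Psi^2/s)$. This also agrees with Ref. [9].

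Near threshold, put $\mathcal M=2m_Q+m_{Q'}$ and $E=\sqrt s-\mathcal M$. Inserting Eq. (A15) gives $\rho_-^{(0)}=O(E^3)$ and, for $\beta\ne0$,

$$\rho_+^{(0)}\simeq\frac{9\beta^2E^2}{4\pi^3\mathcal M}\left(\frac{m_Q^2m_{Q'}}{\mathcal M}\right)^{3/2},\qquad
K_+=\frac{16\pi}3\sum_{i<j}\sqrt{\frac{\mu_{ij}}{2E}}+K_0+O(\sqrt E),\tag{15}$$

$$K_0=-\frac{21}4-\frac32\ln\frac{m_Qm_{Q'}}{\mu^2}+\frac{(2-1/\beta)m_{Q'}-3m_Q}{2(m_Q+m_{Q'})}\ln\frac{m_{Q'}}{m_Q}.\tag{16}$$

Here $\mu_{ij}$ are the reduced masses. The first term of $K_+$ is the Coulomb attraction, and $K_0$ is the short-distance correction.

To pass to $\overline{\rm MS}$ masses $\bar m_i\equiv\bar m_i(\bar m_i)$, we substitute $m_i=\bar m_i(1+2a_s)$. Since $\rho_\pm^{(0)}$ is homogeneous of degree four in $\sqrt s$ and the masses,

$$\bar\rho_\pm=\left[1+a_sK_\pm+2a_s\left(4-\sqrt s\frac{\partial}{\partial\sqrt s}\right)\right]\rho_\pm^{(0)}\Big|_{m_i=\bar m_i}.\tag{17}$$

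Borel transformation and continuum subtraction now give

$$\lambda^2e^{-m^2/M^2}=\int_{s_1}^{s_0}ds\,e^{-s/M^2}\rho_\pm(s)\equiv\Pi_\pm,\qquad m^2=\frac{d\ln\Pi_\pm}{d(-1/M^2)}.\tag{18}$$

For the 1S and 1P states we use $\rho_+$ and $\rho_-$, respectively, with $s_1=\mathcal M^2$. For the 2S state we use $\rho_+$, with $s_1$ equal to the 1S continuum threshold. Condensate terms add to $\Pi_\pm$ as they do at LO.

## III. NUMERICAL ANALYSES

We take the Ioffe current, $\beta=-1$, with $\bar m_c=1.27$ GeV, $\bar m_b=4.18$ GeV, $\mu=\sqrt{\bar m_c\bar m_b}=2.30$ GeV and $\alpha_s(\mu)=0.28$. The pole masses at the same order are $m_c=1.42$ GeV and $m_b=4.68$ GeV. We omit the condensates, which Refs. [7,11] find to contribute a few percent or less.

All numbers below were evaluated by hand. In Eq. (10) we set $\sqrt t=\Sigma+xE$ and use two quadrature rules:

- The Coulomb term $\pi^2\coth\theta$ of $U$ has weight $\sqrt{1-x}$. For it we use the nodes $x=0,\frac14,\frac34$ with weights $\frac2{35},\frac8{21},\frac8{35}$.
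- The other terms have weight $\sqrt{x(1-x)}$. For them we use the two-point Gauss rule at $x=\frac14,\frac34$.

The two pairings must give the same Born term. For all entries of Table II they agree to about 0.1% or better, which tests both Table I and the quadrature.

**TABLE II.** Born densities in $10^{-3}\,{\rm GeV}^4$ and the coefficients $K_\pm$ of Eq. (11), evaluated at $m_i=\bar m_i$.

| Baryon | $E$ (GeV) | $\rho_+^{(0)}$ | $K_+$ | $\rho_-^{(0)}$ | $K_-$ |
|---|---|---|---|---|---|
| $\Omega_{ccb}$ | 1 | 13.8 | 31.8 | 1.72 | 33.4 |
| | 2 | 67.9 | 22.3 | 14.2 | 23.4 |
| | 3 | 184 | 18.0 | 49.4 | 18.9 |
| $\Omega_{bbc}$ | 1 | 30.9 | 39.3 | 5.44 | 42.8 |
| | 2 | 141 | 27.3 | 42.6 | 30.5 |
| | 3 | 357 | 21.9 | 141 | 24.7 |

Since $a_s=0.059$, the term $a_sK_\pm$ exceeds one throughout the table. In the $\overline{\rm MS}$ scheme much of it is canceled by the last term of Eq. (17).

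The functions $\rho_+^{(0)}/E^2$, $\rho_-^{(0)}/E^3$ and $\sqrt EK_\pm$ are nearly linear in $E$. We interpolate them and integrate Eq. (18) by Simpson's rule. The pole scheme follows from the same table by scaling all masses by $\xi=1+2a_s$, which also sends $K_\pm\to K_\pm-3\ln\xi$.

To isolate the effect of the new term, Table III uses the centers of the working windows of Ref. [7]. These are $M^2=11.5\ {\rm GeV}^2$ for $ccb$, $M^2=14\ {\rm GeV}^2$ for $bbc$, and the listed $s_0$.

**TABLE III.** Masses in GeV, with residues in GeV$^3$ in parentheses.

| State | $s_0$ (GeV$^2$) | $\overline{\rm MS}$, LO | Pole, LO | $\overline{\rm MS}$, NLO | Pole, NLO |
|---|---|---|---|---|---|
| $\Omega_{ccb}(1S)$ | 77.5 | 8.09 (0.80) | 8.41 (0.43) | 8.21 (1.01) | 8.37 (0.75) |
| $\Omega_{ccb}(1P)$ | 82.5 | 8.38 (0.44) | 8.67 (0.22) | 8.55 (0.51) | 8.63 (0.36) |
| $\Omega_{ccb}(2S)$ | 88.5 | 9.09 (1.06) | 9.11 (0.72) | 9.09 (1.32) | 9.10 (1.15) |
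| $\Omega_{bbc}(1S)$ | 144 | 11.07 (1.58) | 11.61 (0.70) | 11.35 (2.09) | 11.56 (1.33) |
| $\Omega_{bbc}(1P)$ | 151.5 | 11.38 (1.06) | 11.88 (0.42) | 11.77 (1.37) | 11.84 (0.78) |
| $\Omega_{bbc}(2S)$ | 159 | 12.28 (1.99) | 12.30 (1.18) | 12.28 (2.52) | 12.29 (2.03) |

The correction brings the two schemes closer:

- For the 1S masses, the difference falls from 0.32 to 0.16 GeV ($ccb$) and from 0.54 to 0.21 GeV ($bbc$).
- For the 1P masses, it falls from 0.29 to 0.08 GeV and from 0.50 to 0.07 GeV.
- The ratio of the residues in the two schemes falls from 1.5–2.5 to 1.2–1.7.

The 2S masses necessarily lie between $\sqrt{s_1}$ and $\sqrt{s_0}$, so they mainly reflect the chosen windows.

The LO columns are our own evaluation. Their $\overline{\rm MS}$ ground-state residues exceed the values 0.44 and 0.68 GeV$^3$ of Ref. [7], which uses a range of $\beta$ and no parity projection. We also find $\lambda(1P)/\lambda(1S)\approx0.5$ for $ccb$ and $0.6$–$0.7$ for $bbc$, at either order and in either scheme, whereas Ref. [7] obtains ratios above one. The suppression reflects the extra power of $E$ in $\rho_-$.

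Alternatively, $s_0$ can be fixed by requiring Eq. (18) to reproduce the lattice masses, 8.005 and 11.194 GeV [3]. In the $\overline{\rm MS}$ scheme this requires $\sqrt{s_0}-m=0.63$ and $1.13$ GeV at LO, but $0.42$ and $0.45$ GeV at NLO. The NLO values are close to the 2S–1S splittings of Ref. [1], 0.45 and 0.41 GeV, as expected if the continuum begins near the first radial excitation. The NLO residues at $\mu=2.3$ GeV are then

$$\lambda_{\Omega_{ccb}}\simeq0.72\ {\rm GeV}^3,\qquad\lambda_{\Omega_{bbc}}\simeq1.6\ {\rm GeV}^3.\tag{19}$$

At these thresholds the correction to $\Pi_+$ is about 25% and 3%. The same procedure with pole masses gives 0.33 and 0.54 GeV$^3$, but there the correction is three to four times the Born term. We therefore prefer the $\overline{\rm MS}$ values, and regard Eq. (19) as an estimate with a substantial higher-order uncertainty.

## IV. CONCLUSION

We have obtained the perturbative spectral densities of the spin-1/2 baryons $\Omega_{ccb}$ and $\Omega_{bbc}$ through $O(\alpha_s)$, for every $\beta$, both parities and arbitrary quark masses. They reproduce the known massless result and the known term linear in one quark mass. The correction is much larger than the highest-dimension condensates retained in earlier work. At the points examined, it at least halves the scheme dependence of the 1S and 1P masses.

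The numerical study is not a full error analysis, and it still depends on quark–hadron duality and on higher Coulomb terms. Lattice QCD remains more precise for the ground-state masses. The NLO densities can be used directly for the residues needed in studies of decays. With other masses, coefficients $c_n$ and normalization, Eqs. (9)–(13) apply to any spin-1/2 current of the form (5).

## APPENDIX: DERIVATION OF THE PAIR FUNCTIONS

Treat the pair as a quark with momentum $p_1$ and an antiquark with momentum $p_2$. Define

$$\begin{gathered}
\nu=t-m_1^2-m_2^2,\qquad h=\ln\frac{m_1}{m_2},\qquad L=\ln\frac{m_1m_2}{\mu^2},\\
\sinh\theta_i=\frac\Lambda{2\sqrt t\,m_i},\qquad\theta=\theta_1+\theta_2.
\end{gathered}\tag{A1}$$

Then $\coth\theta=\nu/\Lambda$. We regulate the infrared region with a gluon mass. Every singular term will be the same multiple of $B_n$ for all $n$. We collect such common terms in $U$ and determine $U$ last.

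*Virtual correction.* Between on-shell spinors, the numerator of the vertex diagram is $(2p_1^\alpha+\gamma^\alpha\hat l)\Gamma(\hat l\gamma_\alpha-2p_{2\alpha})$, where $l$ is the loop momentum. Put $\bar z=1-z$, $n=zp_1-\bar zp_2$ and $D=n^2=zm_1^2+\bar zm_2^2-z\bar zt$. Feynman parametrization gives a common multiple of $\Gamma$ plus $\frac14a_s\Delta\Gamma$, where

$$\Delta\Gamma=\int_0^1dz\left\{\frac14\gamma^\alpha\gamma^\sigma\Gamma\gamma_\sigma\gamma_\alpha\left(1-\ln\frac D{\mu^2}\right)-\frac{2(\bar zm_2\Gamma\hat P-zm_1\hat P\Gamma)+\frac12\gamma^\alpha\hat n\Gamma\hat n\gamma_\alpha}D\right\}.\tag{A2}$$

The ultraviolet pole multiplies $\frac14\gamma^\alpha\gamma^\sigma\otimes\gamma_\sigma\gamma_\alpha$. In the scheme of Ref. [17] only its symmetric part, $d/4$ with $d=4-2\epsilon$, leaves a finite remainder. This remainder is $-\frac12$ for every $\Gamma$.

The usual meson scheme contracts the indices first and leaves $-4$, $-2$ and $0$ for scalar, vector and tensor currents. Our ratios $R_n^{(1)}/B_n$ thus exceed the usual ones by $\frac74$, $\frac34$ and $-\frac14$. For $(u^TCd)\Psi$ the antisymmetric parts cancel between the two pairs containing $\Psi$, so only the scalar pair needs conversion. (Equation (36) of Ref. [17] prints the resulting factor with the same magnitude and the opposite sign.)

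Between the spinors, $T=\Sigma V-2p_1\cdot e$ and $\hat P\gamma_5=\Sigma\gamma_5$. Also $2n\cdot P=D'$, and

$$(t-\Sigma^2)(zm_1+\bar zm_2)=(zm_1-\bar zm_2)D'-2\Sigma D.\tag{A3}$$

Only real parts enter Eq. (9), so two integrals suffice:

$$\begin{aligned}
\ell&={\rm Re}\int_0^1dz\ln\frac D{\mu^2}=L-2+\frac{\Sigma\delta h+\Lambda\theta}t,\\
u&={\rm Re}\int_0^1dz\frac{zm_1+\bar zm_2}D=\frac1t\left[\delta h-\Sigma(t-\delta^2)\frac\theta\Lambda\right].
\end{aligned}\tag{A4}$$

Equation (A2) becomes

$$\begin{aligned}
\Delta\gamma_5&=(2\Sigma u+2-4\ell)\gamma_5,\qquad\Delta V=u(T+\Sigma V)-\ell V,\qquad\Delta T=2tuV,\\
\Delta(\hat P\gamma_5)&=\Sigma\,\Delta\gamma_5+3\sum_im_i\left[\ln(m_i^2/\mu^2)-2\right]\gamma_5.
\end{aligned}\tag{A5}$$

Interference with the Born amplitudes gives the terms of $R_n^{(1)}$ in Eq. (13) other than $U$ and $H_n$. The last line gives $\Sigma'$, because the real-emission amplitudes for $\hat P\gamma_5$ and $\gamma_5$ differ by the factor $\Sigma$ through the tree-level Ward identity.

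*Real emission.* For gluon momentum $k$, put

$$y_i=2p_i\cdot k,\quad y=y_1+y_2,\quad J=\frac{2p_1}{y_1}-\frac{2p_2}{y_2},\quad r_\pm=\frac{y_2}{y_1}\pm\frac{y_1}{y_2}.$$

The amplitude is

$$\bar u_1\left[(J\cdot\varepsilon)\Gamma+\frac{\hat\varepsilon\hat k\Gamma}{y_1}-\frac{\Gamma\hat k\hat\varepsilon}{y_2}\right]v_2.$$

Let $S_1=\hat p_1+m_1$, $S_2=\hat p_2-m_2$ and $G(A,B)=\sum_e{\rm tr}[A\Gamma B\bar\Gamma']$. The polarization sum is

$$\begin{aligned}
&-J^2G(S_1,S_2)+G\left(\hat J+\frac{2(1-p_1\cdot J)}{y_1}\hat k,\,S_2\right)+G\left(S_1,\,-\hat J+\frac{2(1+p_2\cdot J)}{y_2}\hat k\right)\\
&+\frac1{y_1y_2}\sum_e{\rm tr}\left[S_1\gamma^\alpha\hat k\Gamma S_2\gamma_\alpha\hat k\bar\Gamma'+S_1\Gamma\hat k\gamma^\alpha S_2\bar\Gamma'\hat k\gamma_\alpha\right].
\end{aligned}\tag{A6}$$

For $A=\hat a+\alpha$ and $B=\hat b+\alpha'$,

$$\begin{aligned}
G_P&=4(a\cdot b-\alpha\alpha'),\qquad G_{VT}=12(\alpha\,b\cdot P-\alpha'a\cdot P),\\
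G_{VV}&=4\left[a\cdot b+2(a\cdot P)(b\cdot P)/t-3\alpha\alpha'\right],\\
G_{TT}&=4\left[4(a\cdot P)(b\cdot P)-t\,a\cdot b-3t\alpha\alpha'\right].
\end{aligned}\tag{A7}$$

The first line of Eq. (A6) turns each bilinear in Eq. (A7) into $-J^2$ times its two-body value, plus the following remainder.

| Bilinear | Remainder |
|---|---|
| $a\cdot b$ | $r_+$ |
| $(a\cdot P)(b\cdot P)$ | $m_1^2+m_2^2+\frac12(t+m_1^2+m_2^2)r_+$ |
| $\alpha\alpha'$ | $0$ |
| $\alpha\,b\cdot P-\alpha'a\cdot P$ | $y(m_2/y_1+m_1/y_2)$ |

For $P$, $VV$, $VT$ and $TT$, the second line of Eq. (A6) equals, in that order,

$$8,\qquad-\frac{8m_1m_2}t(r_++2),\qquad-4y\left(\frac{m_1}{y_1}+\frac{m_2}{y_2}\right),\qquad8t-16y\left(1+\frac{m_1^2}{y_1}+\frac{m_2^2}{y_2}\right).\tag{A8}$$

The term $-J^2B_n$ goes into $U$. The rest is infrared finite. Relative to two-body phase space it is integrated with $\frac14a_s\langle\cdots\rangle$, where $\langle f\rangle=\Lambda^{-1}\int dy_1dy_2\,f$. This gives

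$$\begin{aligned}
H_P&=\langle r_++2\rangle,&H_{VV}&=(2+\delta^2/t)H_P-4\langle1\rangle,\\
H_{VT}&=\Sigma H_P-2\delta\langle r_-\rangle,&H_{TT}&=tH_P-4\langle y\rangle-2\Sigma\delta\langle r_-\rangle.
\end{aligned}\tag{A9}$$

At fixed $t_1=m_1^2+y_1$, with $m_1^2\le t_1\le(\sqrt t-m_2)^2$, the limits of $y_2$ are

$$\frac{y_1}{2t_1}\left[t-t_1-m_2^2\pm\sqrt{(t-t_1-m_2^2)^2-4t_1m_2^2}\right].$$

The integrals are elementary. With $S=m_1^2+m_2^2$,

$$\begin{aligned}
H_P&=(\Lambda^2+6m_1^2m_2^2)\frac\theta\Lambda-\frac32\nu,\\
\langle1\rangle&=\frac{t+S}2-\frac2\Lambda\left\{m_1^2(t-m_2^2)\theta_1+(1\leftrightarrow2)\right\},\\
\langle r_-\rangle&=-\Sigma\delta+\frac1\Lambda\left\{\left[(t-m_2^2)^2+2tm_1^2-m_1^4\right]\theta_1-(1\leftrightarrow2)\right\},\\
\langle y\rangle&=\frac{2t^2+5tS+2\Sigma^2\delta^2-3S^2}6-\frac2\Lambda\left\{m_1^2\left[(t-m_2^2)^2+m_1^2m_2^2\right]\theta_1+(1\leftrightarrow2)\right\}.
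\end{aligned}\tag{A10}$$

*The common function.* We use Eqs. (4.6) and (4.7) of Djouadi and Gambino [13], written in a grouping familiar from charged-Higgs decays [18]. They concern conserved-normalization currents and pole masses. The part of the longitudinal spectral function odd in $m_1m_2$ has the relative correction $(C_F\alpha_s/\pi)\Delta_L$, where

$$\Delta_L=\mathcal B+\frac94+\frac{3S}{4t}+\frac{\Sigma\delta h}{2t}-\frac{(4t\nu-6m_1^2m_2^2-\Lambda^2)\theta}{2t\Lambda}.\tag{A11}$$

With $x_{1,2}=e^{\pm h-\theta}$ and $\psi(x)=\ln(1+x)-x\ln x/(1+x)$,

$$\begin{aligned}
\mathcal B={}&\coth\theta\left\{4{\rm Li}_2(e^{-2\theta})-4\theta\ln(1-e^{-2\theta})-\sum_{i=1,2}\left[2{\rm Li}_2(-x_i)+\ln x_i\ln(1+x_i)\right]\right\}\\
&+\frac{8\theta}{e^{2\theta}-1}-4\ln(1-e^{-2\theta})+\left(1+\frac{\Sigma\delta}\Lambda\right)\psi(x_1)+\left(1-\frac{\Sigma\delta}\Lambda\right)\psi(x_2).
\end{aligned}\tag{A12}$$

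The same quantity follows from the odd part of $\Sigma'^2R_P$, after subtracting the scheme constant $\frac34$:

$$\Delta_L=U-\frac34+\frac L2-\ell+\frac{3\Sigma\delta h}{2t}-\frac{(t^2-\Sigma^2\delta^2)\theta}{t\Lambda}+\frac{H_P}{2t}.\tag{A13}$$

Equating Eqs. (A11) and (A13) gives

$$U=\mathcal B+\frac74+\frac L2.\tag{A14}$$

As a check at finite masses, the odd part of $R_{VV}$ gives the transverse correction $\Delta_T=\Delta_L-S/t-4m_1^2m_2^2\theta/(t\Lambda)$. This agrees with Ref. [13] and is independent of $U$.

Finally, as $t\to\Sigma^2$ one has $H_n/B_n\to0$ and

$$\mathcal B=\frac{\pi^2}\theta-4+\frac{\delta h}\Sigma+O(\theta),\qquad\Sigma u\to\frac{\delta h}\Sigma-2,\qquad\ell\to L+\frac{\delta h}\Sigma-2.\tag{A15}$$

The phase-space average of $1/\theta$ is $(16/3\pi)\sqrt{\mu_{12}/2E}$. Together with Table I, these limits give Eqs. (15) and (16).

## REFERENCES

[1] G. Yang, J. Ping, P. G. Ortega and J. Segovia, arXiv:1904.10166.

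[2] F. J. Llanes-Estrada, O. I. Pavlova and R. Williams, Eur. Phys. J. C **72**, 2019 (2012).

[3] N. Mathur, M. Padmanath and S. Mondal, arXiv:1806.04151; see also Z. S. Brown, W. Detmold, S. Meinel and K. Orginos, arXiv:1409.0497.

[4] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **147**, 385 (1979); B. L. Ioffe, Nucl. Phys. B **188**, 317 (1981).

[5] J.-R. Zhang and M.-Q. Huang, arXiv:0902.3297; Z.-G. Wang, arXiv:1112.2274; T. M. Aliev, K. Azizi and M. Savcı, arXiv:1212.6065.

[6] N. Alomayrah and T. Barakat, Eur. Phys. J. A **56**, 76 (2020); Z.-G. Wang, AAPPS Bull. **31**, 5 (2021).

[7] Z. Rajabi Najjar, K. Azizi and H. R. Moshfegh, arXiv:2402.14348.

[8] A. A. Ovchinnikov, A. A. Pivovarov and L. R. Surguladze, Int. J. Mod. Phys. A **6**, 2025 (1991).

[9] S. Groote, J. G. Körner and A. A. Pivovarov, arXiv:0807.2148.

[10] C.-Y. Wang, C. Meng, Y.-Q. Ma and K.-T. Chao, arXiv:1708.04563.

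[11] R.-H. Wu, Y.-S. Zuo, C. Meng, Y.-Q. Ma and K.-T. Chao, arXiv:2104.07384.

[12] D. J. Broadhurst, Phys. Lett. B **101**, 423 (1981).

[13] A. Djouadi and P. Gambino, Phys. Rev. D **49**, 3499 (1994), arXiv:hep-ph/9309298.

[14] T. Generet, N. Gubernari and E. Loisa, arXiv:2509.02776.

[15] T. de Oliveira et al., arXiv:2610.19256.

[16] D. Jido, N. Kodama and M. Oka, Phys. Rev. D **54**, 4532 (1996).

[17] S. Kränkl and A. Manashov, arXiv:1107.3718.

[18] A. Djouadi and P. Gambino, Phys. Rev. D **51**, 218 (1995).
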